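# Universal Unitary Triangularization for Gaussian MIMO Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Open-loop transmission over a Gaussian multiple-input multiple-output channel with $n$ transmit antennas is considered. The transmitter knows only that the white-input mutual information is at least $C$. Equivalently, a common message is sent to an unlimited number of users. An explicit precoder over $N$ channel uses is constructed, which yields a nearly optimal geometric mean decomposition of all these channels at once. With successive interference cancellation and equal-rate scalar codes, it approaches the compound capacity. The gap is $O(\log^2N/N)$ for fixed $n$ and $C$, and $O(n^2/\epsilon^2)$ channel uses suffice for a fraction $1-\epsilon$ of capacity, uniformly over $C\ge1$. It is further shown that, for fixed $n\ge2$, the smallest gap attainable by any linear modulation with a common decoding order, under the white covariance constraint, is of order

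$$\frac{C^2}{N}\log\Bigl(1+\frac{\sqrt N}{C}\Bigr)$$

for all $N\ge1$ and $C\ge1$.

**Index Terms:** Matrix decompositions, compound channel, physical-layer multicast, space–time modulation, successive interference cancellation.

## I. Introduction

Good codes for the scalar additive white Gaussian noise (AWGN) channel are readily available. One would therefore like to reduce other Gaussian channels to it, using only linear processing and successive interference cancellation (SIC).

For a multiple-input multiple-output (MIMO) channel known to the transmitter, the geometric mean decomposition (GMD) does this without loss [3]. Two receivers of a common message can also be served without loss [2]. Khina, Livni, Hitron and Erez [1] treated any finite number $K$ of receivers by processing $N$ channel uses together. Their precoder is computed from the $K$ channel matrices. With $n$ transmit antennas it discards $n^{K-1}-1$ channel uses, or $n^{K-2}-1$ if the streams may have different rates. They point out that the method covers only finitely many channels, and ask whether this overhead can be reduced.

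The difficulty is already present with two antennas.

**Example 1 (A continuum of users).** Let $c=C/2$, and consider channel matrices $H(u)$ with

$$H(u)^\dagger H(u)=\operatorname{diag}\bigl(e^{c+u}-1,\ e^{c-u}-1\bigr),\qquad |u|\le c. \tag{1}$$

All have white-input mutual information $C$ nats. The values $u=c,-c,0$ give the three users of the degrees-of-freedom mismatch example in [1]. A transmitter without channel knowledge must serve every $u$, as well as all non-diagonal channels with the same mutual information.

Random codes achieve the rate $C$ over this compound channel [4], and so do lattice codes decoded jointly across the antennas [5]. Less is known for schemes built from scalar codes. Alamouti modulation [6] is optimal for two transmit antennas and one receive antenna. Ordentlich and Erez [7] describe the design of a decoupled scheme approaching the compound MIMO capacity as an unsolved problem, and reach a constant gap by precoded integer forcing. A smaller constant gap is obtained in [5].

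The closest earlier constructions concern parallel channels. The layered codes of [8] approach the full fraction of capacity at high signal-to-noise ratio (SNR). Super-Nyquist signaling [9], which also has a MIMO variant, uses an ideal decision-feedback equalizer to average the log-gains over frequency. D-BLAST [10] converts a MIMO channel into parallel channels. Cascading these ideas is a natural route to capacity in an iterated limit, and we use both decision-feedback averaging and diagonal staggering. We know of no earlier determination of how the loss depends on $N$.

The aim of this work is to solve the open-loop problem with an explicit finite precoder and to find its inherent cost. There are two main results.

1. A single precoder gives a nearly optimal GMD of every matrix of bounded condition number (Theorem 1). Consequently, the number of channel uses needed for a given fraction of the multicast capacity does not depend on the number of users.
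2. For each $n$, the best possible gap to capacity is determined up to a constant factor, jointly in $N$ and $C$ (Theorem 2). The converse allows non-unitary precoders and any number of superposed streams.

Sections II and III give the notation and the model, and Section IV recalls successive decoding. Section V constructs the universal GMD, and Section VI determines the optimal gap. Extensions and open questions appear in Sections VII and VIII.

## II. Notation

- The number of transmit antennas is $n\ge2$, and the number of time extensions is $N$.
- Time-extended matrices are $\mathcal H=I_N\otimes H$ and $\mathcal A=I_N\otimes A$.
- The operator and Frobenius norms are $\|A\|$ and $\|A\|_F$. The condition number is $\|A\|\|A^{-1}\|$.
- Logarithms are natural unless a base is shown. Rates are in nats.
- The constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute unless stated otherwise.
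- $\mathsf L^2$ refers to the unit circle with normalized measure. The Hardy spaces $\mathsf H^2$ and $\mathsf H^\infty$ consist of the square-integrable and the bounded functions, respectively, whose negative Fourier coefficients vanish. For vectors and matrices, membership is entrywise.
- The gap function is $\Phi=\dfrac{C^2}{N}\log\Bigl(1+\dfrac{\sqrt N}{C}\Bigr)$. It satisfies $\Phi\le C/\sqrt N$.

## III. Compound Channel Model

The channel is $\mathbf y=H\mathbf x+\mathbf z$, where $\mathbf z$ is circularly-symmetric white Gaussian noise of unit variance. The input covariance is constrained to be at most the identity. The matrix $H$ is constant, is known only to the receiver, and has $n$ columns and any number of rows. It belongs to

$$\mathbb H(C)=\{H:\ \log\det(I+H^\dagger H)\ge C\}.$$

The capacity of this compound channel is $C$.

Common-message broadcast is a special case. Suppose that $C_{\mathbf x}$ is an optimal input covariance for the channels $H_1,\dots,H_K$, and that $C$ is their common-message capacity. Then every $H_kC_{\mathbf x}^{1/2}$ lies in $\mathbb H(C)$.

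## IV. Linear Modulation with Successive Decoding: Known Results

**Definition 1 (Linear scheme).** A linear scheme is an $nN\times L$ matrix $\mathcal V$ with $\mathcal V\mathcal V^\dagger\preceq I$. The number of streams $L$ is arbitrary.

The columns $\mathbf v_1,\dots,\mathbf v_L$ carry independent unit-power scalar codewords. These are decoded from last to first, treating the undecoded ones as Gaussian noise. As in [1], the scalar codes are assumed to be capacity achieving.

Let $\mathcal S_j=\sum_{l\le j}\mathbf v_l\mathbf v_l^\dagger$. With minimum mean-square error equalization, stream $j$ sees (see, e.g., [3], [11])

$$\mathrm{SNR}_j(H)=\mathbf v_j^\dagger\mathcal H^\dagger(I+\mathcal H\mathcal S_{j-1}\mathcal H^\dagger)^{-1}\mathcal H\mathbf v_j. \tag{2}$$

Equivalently, by Schur complements,

$$1+\mathrm{SNR}_j(H)=\min\bigl\{\|\mathbf a\|^2+\|\mathcal H\mathcal V\mathbf a\|^2:\ a_j=1,\ a_l=0\text{ for }l>j\bigr\}. \tag{3}$$

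Every stream must be decodable over every channel, so the rate of the scheme is

$$R(\mathcal V)=\frac1N\sum_{j=1}^L\ \inf_{H\in\mathbb H(C)}\log\bigl(1+\mathrm{SNR}_j(H)\bigr).$$

We write $R^*$ for the supremum of $R(\mathcal V)$ over all linear schemes with given $n,N,C$.

Two consequences of (3) will be used. First, $\mathrm{SNR}_j$ is monotone in $H^\dagger H$, so only channels with mutual information exactly $C$ matter. Second, suppose that $\mathcal V$ has orthonormal columns and that $A^\dagger A=I+H^\dagger H$. Then

$$1+\mathrm{SNR}_j(H)=\mathcal R_{jj}^2, \tag{4}$$

where $\mathcal A\mathcal V=\mathcal U\mathcal R$ is the QR decomposition.

## V. Universal GMD

By (4), we seek one matrix $\mathcal V$ for which every $\mathcal R_{jj}$ nearly reaches $|\det A|^{1/n}$, whatever $A$ is.

**Theorem 1 (Existence of a universal GMD).** *Let $\kappa\ge1$ and $0<r<1$. Put $w=J_1J_2+1$, where*

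$$J_1=\Bigl\lceil\log_2\frac1{1-r}\Bigr\rceil,\qquad J_2=\Biggl\lceil\frac{\log\bigl(4\sqrt n\,\kappa^2/(1-r)^3\bigr)}{\log\max(2,1/r)}\Biggr\rceil .$$

*For every $N>(n+1)w$ there is an explicit $nN\times\tilde n$ matrix $\mathcal V$ with orthonormal columns, where*

$$\tilde n=n\bigl(N-(n+1)w\bigr),$$

*with the following property. For every $n\times n$ matrix $A$ of condition number at most $\kappa$, the QR decomposition $\mathcal A\mathcal V=\mathcal U\mathcal R$ satisfies*

$$\mathcal R_{jj}\ge r^2\,|\det A|^{1/n},\qquad j=1,\dots,\tilde n .$$

The proof is given in Section V-B. We first derive the achievable rates.

**Corollary 1 (Achievable rates via the universal GMD).** *Take $\kappa^2=e^C$. Using equal-rate scalar codes, this precoder achieves over all of $\mathbb H(C)$ a rate $R$ with*

$$C-R\le\frac{(n+1)w}{N}\,C+4n\log\frac1r. \tag{5}$$

*For $C\ge1$ and a suitable $r$,*

$$C-R=O\Bigl(n\Phi\Bigl(1+\frac{\log N}{C}\Bigr)\Bigr),\qquad\text{and in particular}\qquad C-R=O\Bigl(\frac{nC}{\sqrt N}\Bigr). \tag{6}$$

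*Proof.* If $A^\dagger A=I+H^\dagger H$ has determinant $e^C$, its eigenvalues lie in $[1,e^C]$, so Theorem 1 applies. By (4), each stream supports the rate $C/n-4\log(1/r)$. This gives (5), which also holds trivially, with $R=0$, when $N\le(n+1)w$.

If $N<n$, then $n\Phi\ge C\log2$ and (6) is trivial. Assume that $n\le N$, and put $y=\sqrt N/C$.

- If $y\le1$, take $r=e^{-1/y}$. Then $J_1=1$ and $J_2=O(\sqrt N)$. So (5) is $O(nC/\sqrt N)$, which is $O(n\Phi)$ in this range.
- If $y>1$, take $r=1-1/(2y^2)$. Then $J_1=O(\log(1+y))$, $J_2=O(C+\log N)$ and $\log(1/r)\le C^2/N$.

This proves the first bound in (6). The second follows from $\Phi\le C/\sqrt N$ and $\log N\cdot\log(1+\sqrt N)=O(\sqrt N)$. ∎

**Example 2 (Four antennas).** Let $n=4$, let $C$ be 16 bits, and take $r=63/64$. Then $w=223$, and (5) guarantees 90% of capacity with $N=15000$, for any number of users. For twenty users, the construction of [1] discards at least $4^{18}-1>6\cdot10^{10}$ channel uses.

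### A. Preliminaries for the Proof of Theorem 1

The precoder is built from two all-pass filters. The first is a smoothed fractional delay,

$$\phi^s(z)=(1-rz)^s(1-r/z)^{-s},\qquad |z|=1,\quad s\in\mathbb R,$$

with principal branches. It satisfies $|\phi^s|=1$ and $\phi^s\phi^{s'}=\phi^{s+s'}$.

The second is the Blaschke product of degree $w$ given by

$$B(z)=zB_0(z),\qquad B_0(z)=\prod_{l=0}^{J_1-1}\Bigl(\frac{z-x_l}{1-x_lz}\Bigr)^{J_2},\qquad x_l=1-2^{-l}.$$

The geometric spacing of the zeros follows Newman [12]. The next lemma, proved in Appendix A, says that $B$ makes the fractional delays almost causal.

**Lemma 1.** *Let $\eta=(1-r)/(2\sqrt n\,\kappa^2)$. For each $|s|<1$ there is $h_s\in z\mathsf H^\infty$ such that $|B\phi^s-h_s|\le\eta$ on the unit circle.*

Index the coordinates of $\mathbb C^n$ by $0,\dots,n-1$, with standard basis $\mathbf e_0,\dots,\mathbf e_{n-1}$. Set $\mathbf e_{tn+m}=z^t\mathbf e_m$ for $t\in\mathbb Z$. These functions form an orthonormal basis of the $\mathbb C^n$-valued space $\mathsf L^2$. Define

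$$\mathcal E_j=\mathbf e_j+\overline{\operatorname{span}}\{\mathbf e_l:\ l>j\}.$$

Finally, let $\omega=e^{2\pi i/n}$, let $\mathsf F=(\omega^{pm}/\sqrt n)_{p,m}$ be the Fourier matrix, and put

$$W=\mathsf F\operatorname{diag}\bigl(1,\phi^{1/n},\dots,\phi^{(n-1)/n}\bigr),\qquad \Delta=\operatorname{diag}(1,B,\dots,B^{n-1}).$$

Both matrices are unitary at every point of the circle.

### B. Proof of Theorem 1

The proof has three steps. The filter $W$ handles diagonal matrices, $\Delta$ reduces general matrices to diagonal ones, and a projection makes the construction finite.

**Step 1: Diagonal matrices.** We show that every invertible diagonal matrix $D$ satisfies

$$\|DW\mathbf f\|\ge r\,|\det D|^{1/n}\qquad\text{for all }j\text{ and all }\mathbf f\in\mathcal E_j. \tag{7}$$

Let $d_j=\inf_{\mathbf f\in\mathcal E_j}\|DW\mathbf f\|$. Multiplication by $z$ shows that $d_{j+n}=d_j$.

The unitary multiplier $Y=\phi^{-1/n}\operatorname{diag}(\omega^{-p})$ commutes with $D$. Direct substitution gives

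$$YW\mathbf e_{j+1}=\begin{cases}W\mathbf e_j,& n\nmid j+1,\\[1mm] \dfrac{z-r}{1-rz}\,W\mathbf e_j,& n\mid j+1.\end{cases}$$

The scalar factor in the second line lies in $\mathsf H^\infty$ and equals $-r$ at the origin. Thus $W^{-1}YW$ maps $\mathcal E_{j+1}$ into $\mathcal E_j$ in the first case, and into $-r\mathcal E_j$ in the second. It also preserves $\|DW\mathbf f\|$. Therefore

$$d_0\le d_1\le\dots\le d_{n-1}\le d_0/r. \tag{8}$$

Next we use the easy half of the Wiener–Masani formula [13]. Take polynomials $\mathbf f_m\in\mathcal E_m$ for $0\le m<n$, and let $\Theta(z)$ be the matrix with these columns. Then $\Theta(0)$ is triangular with unit diagonal. Jensen's inequality, Hadamard's inequality and the subharmonicity of $\log|\det\Theta|$ give

$$\sum_m\log\|DW\mathbf f_m\|\ \ge\int\log|\det(DW\Theta)|\ \ge\ \log|\det D|.$$

Polynomials are dense in these sets, so $d_0\cdots d_{n-1}\ge|\det D|$. Together with (8), this proves (7).

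**Step 2: General matrices.** Write $A=QDT$, with $Q$ unitary, $D$ positive diagonal, and $T$ upper triangular with unit diagonal. The entries of $D$ lie between the extreme singular values of $A$. Hence $\|D\|\le\|A\|$ and $\|T\|\le\kappa$.

We have $\Delta^{-1}T\Delta=I+BE$, where $E_{pq}=T_{pq}B^{q-p-1}$ for $q>p$, and $E_{pq}=0$ otherwise. Thus $E\in\mathsf H^\infty$ and $\|E(z)\|_F\le\sqrt n\,\kappa$. The $(m,m')$ entry of $W^{-1}BEW$ is

$$B\phi^{(m'-m)/n}\,(\mathsf F^\dagger E\mathsf F)_{mm'}.$$

By Lemma 1, we can therefore write $W^{-1}BEW=X+X'$, with $X\in z\mathsf H^\infty$ and $\|X'(z)\|\le\eta\sqrt n\,\kappa$. Since $\Delta$ is unitary and commutes with $D$,

$$\|A\Delta W\mathbf f\|=\|DW(I+X+X')\mathbf f\|.$$

If $\mathbf f\in\mathcal E_j$, then $(I+X)\mathbf f\in\mathcal E_j$ as well. Apply (7) to this function, and use $\|A\|\|\mathbf f\|\le\kappa\|A\Delta W\mathbf f\|$. The result is

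$$r|\det A|^{1/n}\le\|A\Delta W\mathbf f\|+\eta\sqrt n\,\kappa\|A\|\|\mathbf f\|\le\frac{3-r}2\,\|A\Delta W\mathbf f\|. \tag{9}$$

**Step 3: Termination.** Let $N_0=N-(n+1)w$, so that $\tilde n=nN_0$. Consider the space of scalar functions

$$\mathcal K=B^{-1}\mathsf H^2\ominus z^{N_0}B^n\mathsf H^2.$$

Its dimension is the degree of the Blaschke product $z^{N_0}B^{n+1}$, which is $N$. Let $\Pi$ be the orthogonal projection onto $\mathcal K$, applied to each coordinate.

Take $\mathbf f\in\operatorname{span}\{\mathbf e_0,\dots,\mathbf e_{\tilde n-1}\}$, and put $\mathbf x=\Delta W\mathbf f$. By Lemma 1, $B\mathbf x$ is within $\eta\|\mathbf x\|$ of $\mathsf H^2$. Similarly,

$$z^{-N_0}B^{-n}\mathbf x=(B^{1-n}\Delta)\,\mathsf F\operatorname{diag}\bigl(\overline{B\phi^{-m/n}}\bigr)\,z^{-N_0}\mathbf f$$

is within $\eta\|\mathbf x\|$ of $(\mathsf H^2)^\perp$. This is because $z^{-N_0}\mathbf f\in(\mathsf H^2)^\perp$, and conjugates of $\mathsf H^\infty$ functions preserve that space.

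These two distances are the norms of the components of $\mathbf x$ in the two summands of $\mathcal K^\perp=B^{-1}(\mathsf H^2)^\perp\oplus z^{N_0}B^n\mathsf H^2$. So $\|\mathbf x-\Pi\mathbf x\|\le\sqrt2\,\eta\|\mathbf x\|$, and

$$\|A\Pi\mathbf x\|\ge(1-\sqrt2\,\kappa\eta)\|A\mathbf x\|\ge\frac{1+r}2\|A\mathbf x\|.$$

If in addition $\mathbf f\in\mathcal E_j$, then (9) and $(1+r)/(3-r)\ge r$ give

$$\|A\Pi\Delta W\mathbf f\|\ge r^2|\det A|^{1/n}. \tag{10}$$

An orthonormal basis of $\mathcal K$ identifies $\mathcal K\otimes\mathbb C^n$ with $\mathbb C^{nN}$, and multiplication by $A$ with $\mathcal A$. Define

$$\mathbf u_j=\Pi\Delta W\mathbf e_{\tilde n-j},\qquad j=1,\dots,\tilde n.$$

These vectors do not depend on $A$. By (10), the distance of $\mathcal A\mathbf u_j$ from the span of $\mathcal A\mathbf u_1,\dots,\mathcal A\mathbf u_{j-1}$ is at least $r^2|\det A|^{1/n}$. In particular, the $\mathbf u_j$ are linearly independent.

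Let $\mathcal V$ be their Gram–Schmidt orthonormalization. Since $\|\mathbf u_j\|\le1$, orthonormalization can only increase these distances. The resulting distances are the entries $\mathcal R_{jj}$. ∎

## VI. The Optimal Gap to Capacity

We now ask how much can be gained by using arbitrary linear schemes.

**Theorem 2 (Optimal gap).** *There are absolute constants $c_1,c_2>0$ such that, for all $n\ge2$, $N\ge1$ and $C\ge1$,*

$$c_1\,\frac{C^2}{N}\log\Bigl(1+\frac{\sqrt N}{C}\Bigr)\ \le\ C-R^*\ \le\ c_2\,n\,\frac{C^2}{N}\log\Bigl(1+\frac{\sqrt N}{C}\Bigr).$$

*The lower bound holds even if only the channels of Example 1 have to be served.*

**Remark 1.** Fix $n$. At high SNR, meaning $C\ge\sqrt N$, the fraction of capacity lost is of order $N^{-1/2}$. At fixed $C$, the gap is of order $\log N/N$. The gap $O(1/N)$ obtained in [1] for a fixed finite set of users is therefore unattainable in open loop.

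**Remark 2.** By (6), the universal GMD has the optimal order whenever $N\le e^C$. For larger $N$ it is within a factor $O(\log N/C)$ of that order.

### A. Proof of the Upper Bound

The case $\sqrt N\le C$ was settled in the proof of Corollary 1. For $\sqrt N>C$ we superpose many low-rate layers, as in [8], [14]. Their power profile slides across the block, as in spatial coupling [15].

Put

$$\delta=\frac1{\log_2(1+\sqrt N/C)}<1,\qquad M=\lfloor N/n\rfloor,\qquad \tau_*=(M+1)\delta-C.$$

If $\tau_*\le0$, then $C\le nC^2/(N\delta)=O(n\Phi)$ and there is nothing to prove. Otherwise, form $M$ slots of $n$ channel uses each. Let $\sigma(x)=1/(1+e^{-x})$ and $s_l(\tau)=\sigma(\tau-l\delta)$.

Divide $[0,\tau_*]$ into intervals $[\tau,\tau+h]$, taken in increasing order. Each interval contributes a layer of $Mn^2$ columns, indexed by pairs $(k,X)$. Here $1\le k\le M$, and $X$ ranges over $n^2$ trace-orthogonal unitary $n\times n$ matrices, such as the products of cyclic shifts and modulations. In slot $l$, column $(k,X)$ is the antenna-by-time array

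$$\sqrt{\frac{s_l(\tau+h)-s_l(\tau)}{Mn}}\ e^{2\pi ikl/M}X.$$

By orthogonality, the layer has covariance $\bigoplus_l\bigl(s_l(\tau+h)-s_l(\tau)\bigr)I$. Hence $\mathcal V\mathcal V^\dagger\preceq I$, and each stream of this layer sees interference of covariance at most $\bigoplus_l s_l(\tau+h)I$.

Let $e^{x_1},\dots,e^{x_n}$ be the eigenvalues of $I+H^\dagger H$, where $x_p\ge0$ and $\sum_p x_p=C$. By (2), each stream of the layer has SNR at least

$$\frac1{Mn}\sum_{l,p}\frac{\bigl(s_l(\tau+h)-s_l(\tau)\bigr)(e^{x_p}-1)}{1+s_l(\tau+h)(e^{x_p}-1)}=\frac h{Mn}\sum_p\psi(\tau,x_p)+o(h),$$

where

$$\psi(\tau,x)=\frac{\partial}{\partial\tau}\sum_{l=1}^M\log\bigl(1+s_l(\tau)(e^x-1)\bigr)=\sum_{l=1}^M\int_0^x\sigma'(\tau-l\delta+t)\,dt.$$

For fixed $n,N,C$, the term $o(h)$ is uniform in $\tau$ and $(x_p)$. Letting $h\to0$ gives

$$NR^*\ge n\int_0^{\tau_*}\min_{(x_p)}\sum_p\psi(\tau,x_p)\,d\tau. \tag{11}$$

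The Fourier transform of $\sigma'$ is $\pi\xi/\sinh\pi\xi$. Poisson summation therefore yields

$$\sum_{l\in\mathbb Z}\int_0^x\sigma'(\tau-l\delta+t)\,dt\ \ge\ \frac x\delta-\frac{4\pi}\delta\sum_{m\ge1}\frac1{\sinh(2\pi^2m/\delta)}\ \ge\ \frac{x-e^{-2/\delta}}\delta.$$

Since $\sigma'(t)\le e^{-|t|}$ and $0\le x\le C$, the terms with $l\le0$ or $l>M$ total at most $(2x/\delta)(e^{-\tau}+e^{\tau-\tau_*})$. Substituting in (11),

$$NR^*\ge\frac{n\tau_*}\delta\bigl(C-ne^{-2/\delta}\bigr)-\frac{4nC}\delta.$$

Finally, $N-nC/\delta\le n\tau_*/\delta\le N$ and $e^{-2/\delta}\le C^2/N$. Hence

$$C-R^*\le\frac{n(C^2+4C)}{N\delta}+\frac{nC^2}N=O(n\Phi).\qquad∎$$

### B. Preliminaries for the Lower Bound

The idea is to continue the family (1) analytically to the line $\operatorname{Im}u=\pi$, where $e^{c+u}$ and $e^{c-u}$ are negative. As the streams are switched on, about $2N$ eigenvalues must change sign there. A small rate loss permits only a limited number of such changes.

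Fix a linear scheme $\mathcal V$ and any $\Gamma>N(C-R(\mathcal V))\ge0$. We must show that $\Gamma/N=\Omega(\Phi)$. Let $c=C/2$, and use the channels (1), padded with zero columns if $n>2$.

For $\tau=j-1+\alpha$ with $0\le\alpha\le1$, obtain $\mathcal V_\tau$ from $\mathcal V$ by multiplying column $j$ by $\sqrt\alpha$ and setting later columns to zero. Let $\Pi_1,\Pi_2$ project onto the $N$ coordinates of the first and second antennas, respectively. The matrices

$$Y_\tau=\mathcal V_\tau^\dagger\Pi_1\mathcal V_\tau,\qquad Z_\tau=\mathcal V_\tau^\dagger\Pi_2\mathcal V_\tau,\qquad X_\tau=I-Y_\tau-Z_\tau$$

are positive semidefinite. For complex $u$, define

$$G_\tau(u)=X_\tau+e^{c+u}Y_\tau+e^{c-u}Z_\tau,\qquad P_\tau(u)=\det G_\tau(u).$$

For $u\in[-c,c]$, (2) and the matrix determinant lemma give

$$P_{j-1+\alpha}(u)=P_{j-1}(u)\bigl(1+\alpha\,\mathrm{SNR}_j(H(u))\bigr).$$

Let $\gamma_j=\inf_H\mathrm{SNR}_j(H)$. For real $u$, put

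$$\rho(j-1+\alpha)=\sum_{l<j}\log(1+\gamma_l)+\log(1+\alpha\gamma_j),\qquad F_\tau(u)=\log P_\tau(u)-\rho(\tau).$$

The ratio $(1+\alpha s)/(1+\alpha\gamma)$ is nondecreasing in $\alpha$ when $s\ge\gamma$. Also, $P_L(u)\le e^{NC}$ on $[-c,c]$, and $\rho(L)=NR(\mathcal V)$. Thus

$$F_\tau(u)\text{ is nondecreasing in }\tau,\qquad 0=F_0(u)\le F_\tau(u)\le\Gamma\qquad(|u|\le c). \tag{12}$$

For real $t$, the matrix $G_\tau(t+i\pi)$ is Hermitian. Let $\nu_\tau(t)$ be its number of negative eigenvalues. Then

$$\nu_0(0)=0,\qquad \nu_L(0)\ge2N-2\Gamma/c. \tag{13}$$

To see the second relation, list the nonzero eigenvalues of $Y_L+Z_L$, padded with zeros, as $s_1,\dots,s_{2N}\in[0,1]$. Then $\nu_L(0)$ counts the $s_l$ that exceed $1/(1+e^c)$. By (12),

$$\sum_l\log\bigl(1+s_l(e^c-1)\bigr)=\log P_L(0)\ge2Nc-\Gamma.$$

Every term is at most $c$. Every uncounted term is at most $\log\frac{2e^c}{1+e^c}\le c/2$. This proves (13).

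The next two lemmas control the variation of $\nu$ in $t$ and in $\tau$. They are proved in Appendices B and C.

**Lemma 2.** *The function $F_\tau$ is convex, and $|P_\tau(u)|\le P_\tau(\operatorname{Re}u)$. For $\ell\ge1/8$, the number of zeros of $P_\tau(\,\cdot+i\pi)$ in $[t-\ell/2,t+\ell/2]$, with multiplicity, is at most*

$$\frac{300}\ell\bigl(F_\tau(t+\ell)+F_\tau(t-\ell)-2F_\tau(t)\bigr).$$

*The same quantity bounds $|\nu_\tau(t')-\nu_\tau(t)|$ for $|t'-t|\le\ell/2$.*

**Lemma 3.** *Let $\ell\ge1/8$ and $[t-\ell,t+\ell]\subset[-c,c]$. Suppose that, for a fixed real affine function $a$,*

$$|F_\tau(t+h)-a(h)|\le E\qquad\text{for all }|h|\le\ell,\ \tau\in[\tau',\tau''].$$

*(a) If $E<\ell/1200$, then $\nu_{\tau''}(t)=\nu_{\tau'}(t)$.*

*(b) If $\ell=1/8$, then $|\nu_{\tau''}(t)-\nu_{\tau'}(t)|\le e^{O(1+E)}$.*

### C. Proof of the Lower Bound

Put $\Lambda=64\Gamma/c^2$ and $g_\tau(t)=F_\tau(t)-\Lambda t^2$. Fix $\ell\in[1/8,c/4]$, to be chosen in Step 4. We track $\nu$ along a path that stays where $F_\tau$ has little curvature. The path is selected as in Ekeland's variational principle [16].

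**Step 1: The path.** Call $t\in[-c,c]$ *stable at time $\tau$* if

$$g_\tau(t')\le g_\tau(t)+\Lambda\ell\,|t'-t|\qquad\text{for all }|t'|\le c.$$

The point $t_0=0$ is stable at $\tau_0=0$. Given $t_k$ stable at $\tau_k<L$, put $\beta_k=g_{\tau_k}(t_k)$ and consider

$$\max_{|t|\le c}\ \bigl[g_\tau(t)-\Lambda\ell\,|t-t_k|\bigr]. \tag{14}$$

This is continuous and nondecreasing in $\tau$, and it equals $\beta_k$ at $\tau_k$. Let $\tau_{k+1}$ be the first time it reaches $\beta_k+\Lambda\ell^2$, or $L$ if it never does. Let $t_{k+1}$ be a maximizer at that time. By the triangle inequality, $t_{k+1}$ is stable at $\tau_{k+1}$.

Write $d_k=|t_{k+1}-t_k|$. Then $\beta_{k+1}-\beta_k\ge\Lambda\ell(d_k+\ell)$, except that a step ending at $L$ may gain only $\Lambda\ell d_k$. Since $0\le\beta_k\le\Gamma$, the process reaches $\tau_m=L$ for some finite $m$. Using $\Lambda\ell^2\le4\Gamma$, we obtain

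$$\sum_{k<m}(d_k+\ell)\le\frac{5\Gamma}{\Lambda\ell}. \tag{15}$$

Moreover, $\beta_k\ge0$ implies $\Lambda t_k^2\le\Gamma$, so $|t_k|\le c/8$.

**Step 2: Changes of position.** Let $h=2d_k+\ell$. The points $t_{k+1}\pm h$ lie in $[-c,c]$. Stability at $\tau=\tau_{k+1}$ gives

$$F_\tau(t_{k+1}+h)+F_\tau(t_{k+1}-h)-2F_\tau(t_{k+1})\le2\Lambda h(h+\ell).$$

By Lemma 2, moving from $t_k$ to $t_{k+1}$ at this time changes $\nu$ by at most $1200\Lambda(d_k+\ell)$. By (15), all these moves together change it by $O(\Gamma/\ell)$.

A final move from $t_m$ to $0$ at time $L$ changes $\nu$ by at most $600\Gamma/c$. This follows from (12) and Lemma 2 with center $0$ and radius $c$. In view of (13),

$$2N\le O(\Gamma/\ell)+\sum_{k<m}\bigl|\nu_{\tau_{k+1}}(t_k)-\nu_{\tau_k}(t_k)\bigr|. \tag{16}$$

**Step 3: Changes of time.** Let $a(h)=F_{\tau_k}(t_k)+2\Lambda t_kh$. Take $\tau\in[\tau_k,\tau_{k+1}]$ and $|h|\le\ell$. Since (14) is at most $\beta_k+\Lambda\ell^2$,

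$$F_\tau(t_k+h)\le a(h)+3\Lambda\ell^2.$$

Monotonicity, convexity and this same bound give

$$F_\tau(t_k+h)\ge F_{\tau_k}(t_k+h)\ge2F_{\tau_k}(t_k)-F_{\tau_k}(t_k-h)\ge a(h)-3\Lambda\ell^2.$$

So Lemma 3 applies to every term of the sum in (16), with $E=3\Lambda\ell^2$.

**Step 4: The choice of $\ell$.**

*Case 1: $\Lambda\le1/500$.* Take $\ell=\min\{c/4,\ 1/(4000\Lambda)\}$, which is at least $1/8$. By Lemma 3(a), the sum in (16) vanishes. Hence $N=O(\Gamma/c+\Gamma^2/c^2)$, so $\Gamma/c=\Omega(\sqrt N)$. It follows that

$$\Gamma/N=\Omega(C/\sqrt N)=\Omega(\Phi).$$

*Case 2: $\Lambda>1/500$.* Take $\ell=1/8$. Then $\Gamma/\ell=\Lambda c^2/8$, and (15) gives $m\le5c^2$. By Lemma 3(b) and (16), $N\le c^2e^{O(\Lambda)}$. Thus $\log(1+\sqrt N/C)=O(\Lambda)$, and

$$\frac\Gamma N=\frac{\Lambda C^2}{256N}=\Omega(\Phi).$$

Letting $\Gamma$ decrease to $N(C-R(\mathcal V))$ completes the proof of Theorem 2. ∎

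## VII. Extensions

Consider $b$ transmission blocks with unknown channel matrices $H^{(1)},\dots,H^{(b)}$. Together they form one block-diagonal channel with $bn$ inputs, to which Corollary 1 applies. The receiver can decode whenever

$$\sum_{l=1}^b\log\det\bigl(I+H^{(l)\dagger}H^{(l)}\bigr)\ge C.$$

A block that was lost, or has not yet been sent, is represented by a zero matrix. This gives a rateless MIMO scheme that decodes from any set of blocks with enough accumulated mutual information. The rateless and permuted-channel examples of [1] are special cases, and the possible gains no longer have to be listed in advance.

## VIII. Discussion and Further Research

Scalar AWGN codes, one fixed precoder and SIC suffice to approach the compound MIMO capacity. For each number of antennas, the smallest loss at a finite number of time extensions has order $\Phi$.

Three questions remain.

- The bounds of Theorem 2 differ by a factor of order $n$. Some dependence on $n$ is necessary. For $N<n$, each column of $\mathcal V$ is annihilated by a rank-one channel, so $R^*=0$.
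- For $\log N$ much larger than $C$, we reach the optimal order only with many low-rate layers. We do not know whether precoders with orthonormal columns can avoid the extra logarithm in (6).
- The converse assumes a covariance constraint and a common decoding order. It does not address whether a total power constraint, or a decoding order chosen by each receiver, allows faster convergence.

## Appendix A: Proof of Lemma 1

Each $x\in[0,r]$ lies in some interval $[x_l,x_{l+1}]$ with $l<J_1$. There,

$$0\le\frac{x-x_l}{1-x_lx}\le\frac{2^{-l-1}}{2^{-l}}=\frac12.$$

The factor with $l=0$ is at most $r$, and all factors have modulus at most $1$. By the choice of $J_2$,

$$\max_{[0,r]}|B_0|\le\min(r,1/2)^{J_2}\le\eta(1-r)^2/2. \tag{17}$$

For $|s|<1$ and $|z|>r$,

$$(1-r/z)^{-s}=1+\int_0^r\frac{d\mu(x)}{z-x},\qquad d\mu(x)=\frac{\sin\pi s}\pi\Bigl(\frac x{r-x}\Bigr)^sdx.$$

This follows by expanding in powers of $1/z$ and evaluating beta integrals. The measure $\mu$ has constant sign, so setting $z=1$ gives

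$$\int_0^r\frac{|d\mu(x)|}{1-x}=\bigl|(1-r)^{-s}-1\bigr|\le\frac1{1-r}.$$

Now write

$$B_0(z)(1-r/z)^{-s}=B_0(z)+\int_0^r\frac{B_0(z)-B_0(x)}{z-x}\,d\mu(x)+\int_0^r\frac{B_0(x)}{z-x}\,d\mu(x).$$

The first two terms lie in $\mathsf H^\infty$. By (17), the third has modulus at most $\eta(1-r)/2$ on the circle. Multiply by $z(1-rz)^s$, which lies in $z\mathsf H^\infty$ and has modulus at most $2/(1-r)$. ∎

## Appendix B: Proof of Lemma 2

The function $P_\tau$ is a Laurent polynomial in $e^u$ with real coefficients, and it is positive for real $u$. If $\operatorname{Re}e^u>0$, the Hermitian part of $G_\tau(u)$ is positive definite, so $P_\tau(u)\ne0$.

Hence $P_\tau$ is a positive multiple of an integer power of $e^u$, times factors of the two forms

$$e^u+e^{t_0}\quad(t_0\in\mathbb R),\qquad e^{2u}+\alpha e^u+\beta\quad(\alpha\ge0,\ \alpha^2<4\beta).$$

Every factor has nonnegative coefficients, and is therefore log-convex on the real line. This proves the first two assertions.

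The zeros on the line $\operatorname{Im}u=\pi$ are the points $t_0+i\pi$. Each contributes $\sigma'(u-t_0)$ to $F_\tau''(u)$, where $\sigma(x)=1/(1+e^{-x})$. We have

$$F_\tau(t+\ell)+F_\tau(t-\ell)-2F_\tau(t)=\int_{t-\ell}^{t+\ell}(\ell-|u-t|)\,F_\tau''(u)\,du.$$

Consider a zero with $|t_0-t|\le\ell/2$. Integrating over $|u-t_0|\le\ell/4$ shows that it contributes at least $\frac\ell4\tanh\frac\ell8\ge\frac\ell{300}$. This bounds the number of zeros.

Finally, suppose that $G_\tau(t_0+i\pi)$ has a kernel of dimension $k$. Then its determinant vanishes to order at least $k$, and the values of $\nu_\tau$ near $t_0$ differ by at most $k$. Away from such points, $\nu_\tau$ is locally constant. This proves the last assertion. ∎

## Appendix C: Proof of Lemma 3

By Lemma 2, at every time in $[\tau',\tau'']$ the function $P_\tau(\,\cdot+i\pi)$ has at most $1200E/\ell$ zeros within distance $\ell/2$ of $t$. In case (a) it has none. So $G_\tau(t+i\pi)$ stays nonsingular, and $\nu_\tau(t)$ is constant.

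For (b), define the entire functions

$$Q_\tau(h)=P_\tau(t+h)\,e^{-\rho(\tau)-a(h)-E}.$$

On $[-1/8,1/8]$ they lie between $e^{-2E}$ and $1$, and they are nondecreasing in $\tau$. By Lemma 2, $|Q_\tau|\le1$ on the whole strip $|\operatorname{Re}h|\le1/8$.

Let $\mathcal I=[-1/16,1/16]$. We use the two-constants theorem [17, Sec. 4.3] in the following form. There is an absolute $\theta\in(0,1)$ such that every analytic function $q$ with $|q|\le1$ on the strip satisfies

$$\max_{\mathcal I+i\pi}|q|\le\bigl(\max_{\mathcal I}|q|\bigr)^\theta,\qquad \max_{\mathcal I}|q|\le\bigl(\max_{\mathcal I+i\pi}|q|\bigr)^\theta. \tag{18}$$

One may take for $\theta$ the minimum, over one segment, of the harmonic measure of the other segment in the strip slit along it.

Put $\varepsilon=e^{-2E/\theta}$ and $\xi=(\varepsilon/3)^{1/\theta}$. Divide $[\tau',\tau'']$ into consecutive pieces. A piece starting at $s$ ends when $\max_{\mathcal I}(Q_\tau-Q_s)$ first reaches $\xi$, or at $\tau''$.

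*The change over one piece.* By the second inequality in (18), some $h_*\in\mathcal I$ has $|Q_s(h_*+i\pi)|\ge\varepsilon$. Apply the first inequality to $(Q_\tau-Q_s)/2$. Throughout the piece, it gives

$$|Q_\tau(h_*+i\pi)-Q_s(h_*+i\pi)|\le2\xi^\theta<\varepsilon.$$

Thus $Q_\tau(h_*+i\pi)$ does not vanish, and $\nu_\tau(t+h_*)$ is constant over the piece. By Lemma 2, applied at both ends of the piece, $\nu_\tau(t)$ changes by $O(E)$.

*The number of pieces.* Consider a piece other than the last. The increment of $Q_\tau$ over it is nonnegative on $\mathcal I$ and has maximum $\xi$ there. By Cauchy's estimate, its derivative on $\mathcal I$ has modulus at most $32$. Its integral over $\mathcal I$ is therefore at least $\xi^2/64$.

These integrals sum to at most $1/8$. So there are at most $1+8/\xi^2=e^{O(1+E)}$ pieces, which proves (b). ∎

## References

[1] A. Khina, I. Livni, A. Hitron and U. Erez, "Joint unitary triangularization for Gaussian multi-user MIMO networks," arXiv:1306.4350.

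[2] A. Khina, Y. Kochman and U. Erez, "Joint unitary triangularization for MIMO networks," arXiv:1012.4715.

[3] Y. Jiang, J. Li and W. W. Hager, "Uniform channel decomposition for MIMO communications," *IEEE Trans. Signal Process.*, vol. 53, 2005.

[4] W. L. Root and P. P. Varaiya, "Capacity of classes of Gaussian channels," *SIAM J. Appl. Math.*, vol. 16, 1968.

[5] A. Campello, C. Ling and J.-C. Belfiore, "Universal lattice codes for MIMO channels," arXiv:1603.09263.

[6] S. M. Alamouti, "A simple transmit diversity technique for wireless communications," *IEEE J. Sel. Areas Commun.*, vol. 16, 1998.

[7] O. Ordentlich and U. Erez, "Precoded integer-forcing universally achieves the MIMO capacity to within a constant gap," arXiv:1301.6393.

[8] M. M. Shanechi, U. Erez and G. W. Wornell, "On universal coding for parallel Gaussian channels," in *Proc. Int. Zurich Seminar Commun.*, 2008.

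[9] U. Erez and G. W. Wornell, "Super-Nyquist rateless coding for intersymbol interference channels," arXiv:1911.08034.

[10] G. J. Foschini, "Layered space-time architecture for wireless communication in a fading environment when using multi-element antennas," *Bell Labs Tech. J.*, vol. 1, 1996.

[11] G. D. Forney, Jr., "Shannon meets Wiener II: On MMSE estimation in successive decoding schemes," arXiv:cs/0409011.

[12] D. J. Newman, "Rational approximation to $|x|$," *Michigan Math. J.*, vol. 11, 1964.

[13] N. Wiener and P. Masani, "The prediction theory of multivariate stochastic processes, I," *Acta Math.*, vol. 98, 1957.

[14] U. Erez, M. D. Trott and G. W. Wornell, "Rateless coding for Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 58, 2012.

[15] D. Truhachev and C. Schlegel, "Coupling data transmission for multiple-access communications," arXiv:1209.5785.

[16] I. Ekeland, "On the variational principle," *J. Math. Anal. Appl.*, vol. 47, 1974.

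[17] T. Ransford, *Potential Theory in the Complex Plane*. Cambridge Univ. Press, 1995.
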